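\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Zz}{\mathbb Z}
\newcommand{\Qz}{\mathbb Q}
\newcommand{\Rz}{\mathbb R}
\newcommand{\Cz}{\mathbb C}
\newcommand{\Fz}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\mfa}{\mathfrak a}
\newcommand{\mfb}{\mathfrak b}
\newcommand{\mfc}{\mathfrak c}
\newcommand{\mfk}{\mathfrak k}
\newcommand{\mfp}{\mathfrak p}
\newcommand{\mfq}{\mathfrak q}
\newcommand{\bK}{\mathbf K}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Mbar}{\overline M}
\newcommand{\Rbar}{\overline R}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

\title[The isomorphism problem for semigroup C*-algebras]{On the isomorphism problem for semigroup C*-algebras attached to number fields}
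\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the C*-algebra of the $ax+b$-semigroup over the ring of integers of an arbitrary number field determines the ideal class group, together with the zeta function of each ideal class. We also prove that it does not determine the field: two non-isomorphic number fields of degree seven have isomorphic semigroup C*-algebras.
\end{abstract}

\maketitle

\setlength{\parindent}{0pt} \setlength{\parskip}{0.3cm}

\section{Introduction}

The left regular representation of a left cancellative semigroup $P$ generates a C*-algebra $C^*_r(P)$ on $\ell^2(P)$. Number theory supplies an important family of examples, first considered in \cite{CDL}. For a number field $K$ with ring of integers $R$, put
\[
  A_K = C^*_r(R \rtimes R^\times).
\]
Li \cite{Li1} proved that if $A_K \cong A_L$, and if $K$ and $L$ contain equally many roots of unity, then $K$ and $L$ are arithmetically equivalent, that is, $\zeta_K = \zeta_L$. Does $A_K$ remember more than the zeta function? Does it even remember $K$? We show that the first answer is yes and the second is no.

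To state our results, let $\cP_K$ be the set of non-zero prime ideals of $R$, and let $Cl_K$ be the class group.

\begin{theorem}\label{class}
Let $K$ and $L$ be arbitrary number fields with $A_K \cong A_L$. Then there are a group isomorphism $\psi: Cl_K \to Cl_L$ and a bijection $\varphi: \cP_K \to \cP_L$ such that
\[
  N(\varphi(\mfp)) = N(\mfp) \quad \text{and} \quad [\varphi(\mfp)] = \psi[\mfp] \qquad \text{for all } \mfp \in \cP_K.
\]
In particular, $K$ and $L$ have the same partial zeta functions and the same regulator, and their Hilbert class fields are arithmetically equivalent.
\end{theorem}

The conclusion cannot be strengthened to $K \cong L$.

\begin{theorem}\label{example}
Let $K = \Qz[t]/(f)$ and $L = \Qz[t]/(g)$, where
\begin{align*}
  f &= t^7 - t^6 - 3t^5 + t^4 + 4t^3 - t^2 - t + 1, \\
  g &= t^7 - 2t^6 - t^5 + 4t^4 - 3t^2 - t + 1.
\end{align*}
Then $K$ and $L$ are non-isomorphic number fields, and $A_K \cong A_L$.
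\end{theorem}

Seven is the least possible degree, because arithmetically equivalent fields of smaller degree are isomorphic \cite{Per}. The example comes from a classification theorem. Let $n = [K:\Qz]$, and let $\Gamma$ be the group of units of norm $1$. We call $K$ \emph{admissible} if $n \geq 3$ is odd, $Cl_K$ is trivial, and the coinvariants $(\ext^j_{\Zz} R)_\Gamma$ vanish for $0<j<n$.

\begin{theorem}\label{converse}
Let $K$ and $L$ be admissible. Then $A_K \cong A_L$ if and only if $K$ and $L$ are arithmetically equivalent.
\end{theorem}

So the converse of Theorem~\ref{class} holds for admissible fields. We do not claim it for all fields.

Let us compare these theorems with earlier work. Bruce and Li \cite{BL1} removed the hypothesis on roots of unity from Li's theorem. They also showed that $A_K \cong A_L$ makes the Hilbert class fields Kronecker equivalent, which is weaker than arithmetically equivalent. They obtained equal class numbers when both Hilbert class fields are Galois over $\Qz$, and isomorphic class groups when moreover $K$ or $L$ is Galois. More was known for $A_K$ together with its canonical Cartan subalgebra: this pair determines the class group \cite{Li2}, and in fact the field \cite{BL2}. Theorem~\ref{class} shows that the Cartan subalgebra can be dropped from the first of these statements, and Theorem~\ref{example} that it cannot be dropped from the second. By contrast, the Bost--Connes C*-algebra \cite{KT} and the crossed product of the finite adeles by $K^\times$ \cite{BT} do determine $K$.

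The proof of Theorem~\ref{class} develops Li's idea of studying the torsion order of the class of the unit. We divide by the K-theory of several minimal primitive ideals at once. The prime divisors of the resulting orders detect characters of the class group.

For Theorem~\ref{converse} we use Kirchberg's classification theorem \cite{Kir,Ga2}, so we have to construct an ideal-related KK-equivalence. We do this with K-theory spectra. The spectra of the relevant quotients of $A_K$ are homotopy orbits of one spectrum under commuting operators, one for each prime ideal. Admissibility says that the units annihilate most of the contribution of the additive group of $R$. On what is left, the operators act by scalars which depend only on norms. The obstructions to matching two such actions coherently lie in torsion-free groups and vanish rationally, so they vanish.

Section~\ref{pre} collects known results. Theorem~\ref{class} is proved in Section~\ref{sec-class}. Section~\ref{sec-quot} describes the quotients of $A_K$, and Sections~\ref{sec-adm} and \ref{sec-ex} contain the proofs of Theorems~\ref{converse} and \ref{example}. General facts about K-theory spectra are placed in the appendix.

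\section{Preliminaries}\label{pre}

\subsection{The semigroup C*-algebra and its ideals}\label{pre-ideals}

The following description is due to \cite{CDL,EL}; we use the form given in \cite[\S\S~2--3]{Li1}. Put $G = K \rtimes K^\times$. Let $\Rbar$ be the profinite completion of $R$, and let $\Omega$ be the space of cosets $\mathbf b + \mathbf a \Rbar$, where $\mathbf a$ and $\mathbf b$ are finite adeles. For $b \in K$ and a fractional ideal $\mfa$, let $E_{b+\mfa}$ be the characteristic function of the set of cosets contained in $b + \mfa\Rbar$. These projections span a dense subspace of $C_0(\Omega)$, and they multiply as the sets $b+\mfa$ intersect. The algebra $A_K$ is the full corner of $C_0(\Omega) \rtimes G$ defined by $E_R$.

For $F \subseteq \cP_K$, let $\Omega_F$ consist of the cosets with $\mathbf a_\mfp = 0$ for all $\mfp \in F$. Put $D_F = C_0(\Omega_F)$, and let $I_F$ be the kernel of $A_K \to D_F \rtimes G$. We write $I_\mfp = I_{\{\mfp\}}$. The map $F \mapsto I_F$ identifies $2^{\cP_K}$ with the primitive ideal space of $A_K$. A basis of the topology is given by
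\[
  U_F = \{ F' \subseteq \cP_K : F' \cap F = \emptyset \}, \qquad F \text{ finite}.
\]
For finite $F$ we have $I_F = \sum_{\mfp \in F} I_\mfp$, and the ideal belonging to $U_F$ is $\bigcap_{\mfp \in F} I_\mfp$. The $I_\mfp$ are the minimal non-zero primitive ideals.

It follows that every ideal of $A_K$ comes from an invariant open subset of $\Omega$. As $G$ is amenable, all ideals are nuclear and lie in the bootstrap class \cite{Tu}. Moreover, $A_K \cong A_K \otimes \mathcal O_\infty$; see \cite[\S~1]{Li1} or \cite[\S~3]{BL1}.

\subsection{K-theory}\label{pre-K}

Let $m_K$ be the number of roots of unity in $K$, let $h_K$ be the class number, and let $h_\mfp$ be the order of $[\mfp]$ in $Cl_K$. Choose an ideal $\mfa_\mfk$ in each class $\mfk$, taking $R$ in the trivial class. By \cite[Theorem~8.2.1]{CEL},
\begin{equation}\label{CEL}
  K_0(A_K) \cong \bigoplus_{\mfk \in Cl_K} K_0(C^*(\mfa_\mfk \rtimes R^*)),
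\end{equation}
and $[1]$ corresponds to the unit of $C^*(R \rtimes R^*)$. Let $T_\mfp$ be the endomorphism of \eqref{CEL} which maps the summand $\mfk$ to the summand $[\mfp]\mfk$ by restriction to the subgroup $\mfp\mfa_\mfk \rtimes R^* \cong \mfa_{[\mfp]\mfk} \rtimes R^*$ of index $N(\mfp)$. We need two results from \cite[\S~4]{Li1}.
\begin{enumerate}
\item[(K1)] The image of $K_0(I_\mfp)$ in $K_0(A_K)$ is $(1-T_\mfp)K_0(A_K)$.
\item[(K2)] For all but finitely many $\mfp$, the class $[1] \in K_0(A_K/I_\mfp)$ has order $(N(\mfp)^{h_\mfp}-1)/m_K$.
\end{enumerate}

\subsection{K-theory spectra}

From Section~\ref{sec-quot} on, we use the functor $\bK$ from separable C*-algebras to the stable $\infty$-category $\Mod_{\KU}$ of modules over the complex K-theory spectrum (see \cite{Bu1}). It satisfies $\pi_*\bK(A) = K_*(A)$, sends extensions to fibre sequences and preserves inductive limits.

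Let $k$ be a commutative ring spectrum and $\Sigma$ a monoid. A \emph{$k$-module with $\Sigma$-action} is a functor $M: B\Sigma \to \Mod_k$, and $M_{h\Sigma}$ denotes its colimit. Equivariant maps and homotopies are taken in the $\infty$-category of such functors. If $\Sigma$ is commutative, every $z \in \Zz[\Sigma]$ defines an equivariant endomorphism of $M$, whose mapping telescope we denote by $M[z^{-1}]$. We write $M_\Qz$ for the rationalization. Ordinary $\Sigma$-modules are regarded as Eilenberg--MacLane spectra with $\Sigma$-action. This identifies them with the full subcategory of objects whose homotopy is concentrated in degree $0$.

\section{The class group}\label{sec-class}

For a finite non-empty set $F \subseteq \cP_K$, let $w_F$ be the order of $[1]$ in the quotient of $K_0(A_K)$ by the images of all $K_0(I_\mfp)$, $\mfp \in F$.

\begin{lemma}\label{wF}
The order $w_F$ is finite. A prime $\ell \nmid m_K$ divides $w_F$ if and only if there is a homomorphism $\chi: Cl_K \to \overline{\Fz}_\ell^\times$ with $\chi[\mfp] = N(\mfp)$ for all $\mfp \in F$.
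\end{lemma}

\begin{proof}
Put $O = \Zz[1/m_K][Cl_K]$. Restriction to a subgroup of finite index multiplies the canonical trace on $K_0$ by the index. Each $\mfa_\mfk \rtimes R^*$ has a torsion-free amenable subgroup of index $m_K$, whose trace is integral on $K_0$ by the Baum--Connes isomorphism (compare \cite[\S~4]{Li1}). So the traces on the summands of \eqref{CEL} define a map $\tau: K_0(A_K)[1/m_K] \to O$. Define $\sigma: O \to K_0(A_K)[1/m_K]$ by sending $\mfk$ to the class of the unit of $C^*(\mfa_\mfk \rtimes R^*)$.

Then $\tau\sigma = \mathrm{id}$ and $\sigma(1) = [1]$, and both maps intertwine $T_\mfp$ with multiplication by $N(\mfp)[\mfp]$. By (K1), after inverting $m_K$, the order of $[1]$ in our quotient is the characteristic of the ring
\[
  O/(1 - N(\mfp)[\mfp] : \mfp \in F).
\]
This ring is finite, being annihilated by $N(\mfp)^{h_\mfp}-1$ for $\mfp \in F$. Its characteristic is divisible by $\ell$ exactly when it has a unital homomorphism to $\overline{\Fz}_\ell$. Such a homomorphism is the same as a character $\chi^{-1}$ with $\chi$ as in the statement.
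\end{proof}

Now fix an isomorphism $A_K \cong A_L$. It maps $I_\mfp$ onto $I_{\mfp'}$ for a bijection $\mfp \mapsto \mfp'$ from $\cP_K$ to $\cP_L$, and this bijection preserves the numbers $w_F$. By (K2), there is a finite set $\mathcal E \subseteq \cP_K$ such that
\begin{equation}\label{orders}
  \frac{N(\mfp)^{h_\mfp}-1}{m_K} = \frac{N(\mfp')^{h_{\mfp'}}-1}{m_L} \qquad \text{for } \mfp \notin \mathcal E.
\end{equation}
Let $\cL$ be the set of primes $\ell \equiv 1 \bmod h_Kh_L$ which do not divide $m_Km_L$ and are unramified in $K$ and $L$. For distinct $\ell_1, \ell_2 \in \cL$, the Hilbert class field of $K$ is unramified at $\ell_1$ and $\ell_2$, so it is linearly disjoint over $\Qz$ from the field of $\ell_1\ell_2$-th roots of unity. Chebotarev's theorem gives:
\begin{enumerate}
\item[(C)] The triple $([\mfp],\ N(\mfp) \bmod \ell_1,\ N(\mfp) \bmod \ell_2)$ takes every value in $Cl_K \times \Fz_{\ell_1}^\times \times \Fz_{\ell_2}^\times$ for infinitely many $\mfp$.
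\end{enumerate}

It is known from \cite{BL1} that $m_K = m_L$. Here is a short argument. Otherwise, take $\ell_1,\ell_2$ not dividing $m_K - m_L$, and a principal prime $\mfp \notin \mathcal E$ with $N(\mfp) \equiv 1 - m_K/m_L \bmod \ell_1\ell_2$. By \eqref{orders}, $\ell_1\ell_2$ divides the prime power $N(\mfp')^{h_{\mfp'}}$, which is absurd. Therefore
\begin{equation}\label{powers}
  N(\mfp)^{h_\mfp} = N(\mfp')^{h_{\mfp'}} \qquad \text{for } \mfp \notin \mathcal E.
\end{equation}

For $\ell \in \cL$, there are $h_K$ characters $\chi: Cl_K \to \overline{\Fz}_\ell^\times$, and they take values in $\Fz_\ell^\times$. Put
\[
  Z_\chi = \{ \mfp \in \cP_K : \chi[\mfp] = N(\mfp) \text{ in } \Fz_\ell \},
\]
and use the same notation for $L$.

\begin{lemma}\label{Zchi}
For each $\ell \in \cL$, there is a bijection $\chi \mapsto \chi'$ between the $\Fz_\ell^\times$-valued characters of $Cl_K$ and of $Cl_L$ such that $\mfp \in Z_\chi$ if and only if $\mfp' \in Z_{\chi'}$. In particular, $h_K = h_L$. If $\mfp \in Z_\chi \setminus \mathcal E$, then $h_{\mfp'} = h_\mfp$ and $N(\mfp') = N(\mfp)$.
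\end{lemma}

\begin{proof}
Consider the sets $Z \subseteq \cP_K$ such that $\ell \mid w_F$ for all finite non-empty $F \subseteq Z$. There are only finitely many characters, so by Lemma~\ref{wF} these are the subsets of the sets $Z_\chi$. By (C), no $Z_\chi$ is contained in the set belonging to another character. Thus the $Z_\chi$ are precisely the maximal sets $Z$, which gives the bijection. A prime $\mfp \in Z_\chi$ lies in exactly $h_K/h_\mfp$ of the maximal sets. Hence $h_{\mfp'} = h_\mfp$, and \eqref{powers} gives the last claim.
\end{proof}

Call $\mfp \notin \mathcal E$ \emph{$\ell$-regular} if $N(\mfp)$ is an element of order exactly $h_\mfp$ in $\Fz_\ell^\times$, and \emph{regular} if this holds for some $\ell \in \cL$. An $\ell$-regular prime lies in some $Z_\chi$, because characters of subgroups extend. So it satisfies $h_{\mfp'} = h_\mfp$ and $N(\mfp') = N(\mfp)$.

\begin{proposition}\label{psi}
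There is a group isomorphism $\psi: Cl_K \to Cl_L$ with $[\mfp'] = \psi[\mfp]$ for all regular $\mfp$.
\end{proposition}

\begin{proof}
First let $\mfp$ and $\mfq$ be $\ell$-regular, with the same class and the same norm modulo $\ell$. They lie in the same sets $Z_\chi$, so $\mfp'$ and $\mfq'$ lie in the same sets $Z_{\chi'}$. The characters $\chi'$ in question form a coset of the annihilator of $[\mfp']$, and also a coset of the annihilator of $[\mfq']$. Hence these two classes generate the same subgroup. Any such $\chi'$ is injective on this subgroup by regularity, and $\chi'[\mfp'] = \chi'[\mfq']$. Thus $[\mfp'] = [\mfq']$.

Next let $\mfp_1$ be $\ell_1$-regular and $\mfp_2$ be $\ell_2$-regular, with $[\mfp_1] = [\mfp_2]$. If $\ell_1 \neq \ell_2$, then (C) provides $\mfq \notin \mathcal E$ in this class with $N(\mfq) \equiv N(\mfp_i) \bmod \ell_i$ for $i=1,2$. So $[\mfp_1'] = [\mfq'] = [\mfp_2']$. If $\ell_1 = \ell_2$, compare both primes with an $\ell$-regular prime in the same class for some other $\ell$. By (C), such primes exist in every class. We obtain a well-defined map $\psi: Cl_K \to Cl_L$ with $[\mfp'] = \psi[\mfp]$ for regular $\mfp$.

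Finally, fix $\ell \in \cL$, a character $\chi$ with values in $\Fz_\ell^\times$, and a class $\mfk$. By (C), $\mfk$ contains a prime $\mfp \in Z_\chi$ which is regular with respect to another element of $\cL$. In $\Fz_\ell$, we get
\[
  \chi'(\psi(\mfk)) = \chi'[\mfp'] = N(\mfp') = N(\mfp) = \chi(\mfk).
\]
So $\chi' \circ \psi = \chi$ for all $\chi$. Characters separate points in both groups, so $\psi$ is an injective homomorphism. It is bijective since $h_K = h_L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
Let $d \mid h_K$. The rational primes which have order $d$ modulo none of $\ell_1, \dotsc, \ell_s \in \cL$ have Dirichlet density at most $\prod_i (1 - \frac{1}{\ell_i-1})$. This can be made arbitrarily small, as $\sum_{\ell \in \cL} 1/\ell = \infty$. Hence, for $q$ in a set of rational primes of density one, all prime ideals of norm $q$ in $K$ are regular, and likewise in $L$ (with respect to the inverse isomorphism). For such $q$, the map $\mfp \mapsto \mfp'$ is a bijection between the primes of norm $q$, and
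\[
  \sum_{\mfp \in \cP_K,\, N(\mfp) = q} \eta(\psi[\mfp]) = \sum_{\mfq \in \cP_L,\, N(\mfq) = q} \eta[\mfq]
\]
for every complex character $\eta$ of $Cl_L$, by Proposition~\ref{psi}.

View $\eta\psi$ and $\eta$ as Galois characters by class field theory, and induce them to $\mathrm{Gal}(\overline{\Qz}/\Qz)$. For unramified $q$, the two sums are the traces of Frobenius in these representations. By Chebotarev's theorem the representations are isomorphic, so $L_K(s,\eta\psi) = L_L(s,\eta)$, including all ramified factors. By Fourier inversion, $\mfk$ and $\psi(\mfk)$ contain equally many integral ideals of each norm. Unique factorization and induction on the norm give the same statement for prime ideals. This yields $\varphi$.

The product of the $L$-functions over all $\eta$ is the zeta function of the Hilbert class field. The regulators agree by the class number formula, since arithmetically equivalent fields have the same signature and discriminant \cite{Per}.
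\end{proof}

\section{Description of the quotients}\label{sec-quot}

In this section and the next, $K$ is admissible.

\begin{lemma}\label{two}
The ideal $2R$ is prime, and $\Gamma \to (R/2R)^*$ is surjective.
\end{lemma}

\begin{proof}
An ideal of codimension $j$ in $R/2R$ gives a $\Gamma$-invariant surjection $\ext^j R \to \Fz_2$. So $j \in \{0,n\}$, and $R/2R$ is a field. Suppose that the image of $\Gamma$ has order $d < 2^n-1$, and write $d = \sum_{i \in J} 2^i$ with $\emptyset \neq J \subsetneq \{0, \dotsc, n-1\}$. The $\Gamma$-module $R \otimes \overline{\Fz}_2$ is the sum of the characters $u \mapsto u^{2^i}$, $0 \leq i<n$. Hence $\ext^{\# J} R \otimes \overline{\Fz}_2$ has a trivial direct summand, contrary to admissibility.
\end{proof}

Let $\mu = \{\pm 1\}$, and let $\Lambda \subseteq K^\times$ be the group of elements of positive norm. Since $n$ is odd, $K^\times = \mu \times \Lambda$, and $\Gamma$ is free abelian of some rank $r \geq 1$. Choose a generator $\pi_\mfp \in \Lambda$ of each prime ideal, with $\pi_{2R} = 2$ and $\pi_\mfp \equiv 1 \bmod 2R$ for $\mfp \neq 2R$. This is possible by Lemma~\ref{two}. Let $\Pi$ be the free abelian monoid generated by the $\pi_\mfp$, let $\Pi_F$ be generated by those with $\mfp \in F$, and put $\Sigma = \Gamma \times \Pi \subseteq \Lambda$.

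Consider the C*-algebra
\[
  B = c_0(K/R) \rtimes (K \rtimes \mu).
\]
It carries commuting actions of $\Sigma$ and of the group $C_2 = \{1,\omega\}$, given by
\[
  T_a(\xi\, u_{(b,\varepsilon)}) = \xi(a\,\cdot\,)\, u_{(b/a,\varepsilon)}, \qquad
  \omega(\xi\, u_{(b,\varepsilon)}) = \varepsilon\, \xi\, u_{(b,\varepsilon)}
\]
for $a \in \Sigma$ and $\xi \in c_0(K/R)$. From now on, $T_\mfp$ stands for $T_{\pi_\mfp}$. Thus
\[
  M = \bK(B) \qquad \text{and} \qquad \Mbar = M_{h\Gamma}
\]
are modules over the group algebra $\KU[C_2]$, with actions of $\Sigma$ and $\Pi$, respectively. The characteristic function $\delta_0$ of $0 \in K/R$ is a full projection, and $\delta_0 B \delta_0 = C^*(R \rtimes \mu)$. We write $[1]$ for its class in $\pi_0 M$ and in $\pi_0\Mbar$.

\begin{proposition}\label{cube}
There are equivalences of $\KU$-modules $\Mbar_{h\Pi_F} \simeq \bK(A_K/I_F)$ which are natural in the finite set $F \subseteq \cP_K$. For $F = \emptyset$, the class $[1]$ is mapped to the class of the unit.
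\end{proposition}

\begin{proof}
Put $Q_F = D_F \rtimes (K \rtimes \mu)$, and let $a \in \Lambda$ act on $Q_F$ through conjugation by $(0,a)^{-1}$. Then $Q_F \rtimes \Lambda \cong D_F \rtimes G$. For $\mfp \in F$, the projection $E_{b+\mfa}$ agrees on $\Omega_F$ with the sum of the projections belonging to the cosets of $\mfp\mfa$ in $b+\mfa$. Hence the homomorphism
\[
  B \to Q_F, \qquad \delta_{b+R}\, u_x \mapsto E_{b+R}\, u_x,
\]
is equivariant for $\Gamma \times \Pi_F$. These homomorphisms commute with the quotient maps $Q_F \to Q_{F'}$ for $F \subseteq F'$. With Lemma~\ref{assembly}, we obtain maps
\begin{equation}\label{comparison}
  \Mbar_{h\Pi_F} = M_{h(\Gamma \times \Pi_F)} \to \bK(Q_F)_{h\Lambda} \simeq \bK(D_F \rtimes G) \simeq \bK(A_K/I_F),
\end{equation}
natural in $F$, which send $[1]$ to the class of the unit. It remains to show that the first map is an equivalence.

Let $\Lambda_F$ be the group generated by $\Gamma \times \Pi_F$. As $Cl_K$ is trivial, $\Lambda/\Lambda_F$ is the group of fractional ideals $\mfa$ prime to $F$. For such $\mfa$, let $D_{F,\mfa} \subseteq D_F$ be the closed span of the $E_{b+\mfa\mfc}$, where $b \in K$ and $\mfc$ is a fractional ideal supported on $F$. This is the inductive limit of the algebras $c_0(K/\mfa\mfc)$. Inducing $M$ from $\Gamma \times \Pi_F$ to $\Lambda$ means inverting the $T_\mfp$, $\mfp \in F$, which gives $\bK(D_{F,R} \rtimes (K \rtimes \mu))$, and then summing over $\Lambda/\Lambda_F$. So the first map in \eqref{comparison} arises by applying $(-)_{h\Lambda}$ to the sum of the inclusions
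\begin{equation}\label{sum}
  \bigoplus_{\mfa \text{ prime to } F} \bK(D_{F,\mfa} \rtimes (K \rtimes \mu)) \to \bK(Q_F).
\end{equation}

We show that \eqref{sum} is an equivalence, by an independence argument in the spirit of \cite{CEL}. We have $D_{F,\mfa} D_{F,\mfb} \subseteq D_{F,\mfa \cap \mfb}$. Consider the set of cosets $\mathbf b + \mathbf a\Rbar \in \Omega_F$ with $v_\mfp(\mathbf a) = v_\mfp(\mfa)$ for all $\mfp \notin F$. Restriction to this set is injective on $D_{F,\mfa}$, and it vanishes on $D_{F,\mfb}$ unless $\mfb \supseteq \mfa$. Applying this to an ideal which is maximal among those occurring in a linear relation, we see that the sum of the $D_{F,\mfa}$ is direct.

Let $\{\mfa_1, \dotsc, \mfa_s\}$ be closed under intersections, and numbered so that $\mfa_i \subseteq \mfa_j$ implies $i \leq j$. By induction, $D_i = D_{F,\mfa_1} + \dotsb + D_{F,\mfa_i}$ is a C*-algebra which contains $D_{i-1}$ as an ideal. The quotient is $D_{F,\mfa_i}$, and the inclusion of $D_{F,\mfa_i}$ is a $K \rtimes \mu$-equivariant splitting. So the K-theory of $D_s \rtimes (K \rtimes \mu)$ is the direct sum of the K-theories of the $D_{F,\mfa_i} \rtimes (K \rtimes \mu)$. The algebras $D_s$ form a directed family with dense union in $D_F$, and our claim follows by continuity.
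\end{proof}

\section{Admissible fields}\label{sec-adm}

Our aim is to show that $\Mbar$, with its $\Pi$-action, depends only on $\zeta_K$. We begin with $M$. Put $H = \pi_0 M$ and $Y = \frac12 R/R$. For $y \in Y$, let $e_y \in H$ be the class of the projection $\frac12 \delta_y (1 + u_{(0,-1)})$. The group $\Gamma$ permutes the $e_y$, and
\begin{equation}\label{ey}
  (1+\omega) e_y = [1].
\end{equation}

\begin{lemma}\label{rational}
The group $H$ is free abelian of finite rank, and $\pi_1 M = 0$. There is a $\Sigma$-equivariant equivalence of $\KU[C_2]$-modules $M_\Qz \simeq \KU \otimes H_\Qz$. Moreover:
\begin{enumerate}
\item[(a)] The $(+1)$-eigenspace of $\omega$ in $H_\Qz$ is $\bigoplus_{j \text{ even}} \ext^j_\Qz K$, where $T_a$ acts by $N(a) \ext^j(a^{-1})$. The summand $j=0$ is $\Qz[1]$.
\item[(b)] The $(-1)$-eigenspace is the function space $\Qz^Y$, where $T_a \xi = \xi(a\,\cdot\,)$, and $\delta_y$ corresponds to $(1-\omega)e_y$. These elements form a $\Zz[\frac12]$-basis of the $(-1)$-eigenspace in $H[\frac12]$.
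\end{enumerate}
\end{lemma}

\begin{proof}
We have $C^*(R) = C(\mathbb T)^{\otimes n}$, with $\mu$ acting on each circle by complex conjugation. Evaluation at $1$ splits equivariantly, so $C(\mathbb T)$ is $KK^\mu$-equivalent to $\Cz \oplus C_0(\Rz)$, with the reflection on $\Rz$. By equivariant Bott periodicity, $C_0(\Rz)^{\otimes 2}$ is equivalent to $\Cz$. Thus $K_*(B)$ is the sum of $2^{n-1}$ copies each of $K_*(C^*(\mu))$ and $K_*(C_0(\Rz) \rtimes \mu)$. These groups are $\Zz^2$ and $\Zz$, both in degree $0$. So $\pi_1M = 0$, and $H$ is free of rank $3 \cdot 2^{n-1}$.

Since $\KU[C_2]_\Qz = \KU_\Qz \times \KU_\Qz$, we can treat the summands $M^{\pm}$ of $M_\Qz$ on which $\omega = \pm 1$ separately, as $\KU$-modules with $\Sigma$-action.

(a) Let $B_0 = c_0(K/R) \rtimes K$. Lemmas~\ref{assembly} and \ref{discrete} give a $\Sigma$-equivariant equivalence
\[
  \bK(B_0)_\Qz \simeq \KU \otimes C_c(K/R,\Qz)_{hK}.
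\]
By Shapiro's lemma, the $j$-th homotopy group of the second factor is $H_j(R;\Qz) = \ext^j_\Qz K$. On it, $T_a$ is the transfer to $aR$ followed by the map induced by $a^{-1}: aR \to R$. This is $N(a) \ext^j(a^{-1})$. In particular, $T_2$ acts by $2^{n-j}$. Inverting $\prod_{i \neq j} (T_2 - 2^{n-i})$ isolates the $j$-th homotopy group, so the second factor is equivariantly the sum of its shifted homotopy groups. The inclusion $B_0 \to B$ identifies $\pi_* M^+$ with the $\mu$-invariants in $K_*(B_0)_\Qz$, which are the summands with $j$ even. Hence the sum of these summands maps to $M^+$ by an equivariant equivalence. Even shifts are absorbed by Bott periodicity. Finally, $T_2[1] = 2^n[1]$ and $[1] \neq 0$, so $[1]$ spans the summand $j=0$.

(b) By (a), $\pi_0 M^-$ has dimension $2^n$. Consider the $C_2 \times \Sigma$-equivariant homomorphisms
\[
  C(Y) \rtimes \mu \longleftarrow c_0(K/R) \rtimes \mu \longrightarrow B.
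\]
The kernel of the left one is a sum of copies of $M_2(\Cz)$, on whose K-theory $\omega$ acts trivially. So the left map is a rational equivalence on the summands where $\omega = -1$. As $\mu$ acts trivially on $Y$, Lemma~\ref{discrete} identifies these summands with $\KU \otimes \Qz^Y$. The right map sends $\delta_y \in \Qz^Y$ to $(1-\omega)e_y$.

After conjugation by a translation, $e_y$ is represented by $\frac12(1+u_{(-2y,-1)}) \in C^*(R \rtimes \mu)$, where $y$ is lifted to $\frac12 R$. For $\kappa \in \mathrm{Hom}(R,\{\pm1\})$, the character $(x,\varepsilon) \mapsto \kappa(x)$ therefore gives a homomorphism $H \to \Zz$ with $(1-\omega)e_y \mapsto \kappa(2y)$. The matrix $(\kappa(2y))_{\kappa,y}$ is the character table of $R/2R$, and is invertible over $\Zz[\frac12]$. So the $2^n$ elements $(1-\omega)e_y$ freely generate a direct summand of $H[\frac12]$. Comparing ranks, we obtain (b) and $M^- \simeq \KU \otimes \Qz^Y$.
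\end{proof}

Define elements of $\Zz[C_2]$ by
\[
  t_{2R} = 2^{n-1}(1+\omega), \qquad t_\mfp = 1 + \tfrac{N(\mfp)-1}{2}(1+\omega) \quad \text{for } \mfp \neq 2R.
\]
Note that $t_\mfp$ is determined by $N(\mfp)$.

\begin{proposition}\label{split}
There is a $\Pi$-equivariant decomposition $\Mbar \simeq \Mbar_0 \oplus \Mbar_1$ of $\KU[C_2]$-modules with the following properties.
\begin{enumerate}
\item[(a)] For $i = 0,1$, the group $\pi_i\Mbar_0$ is free of rank $2^{r-1}$ over $\Zz$, and $\pi_i\Mbar_1$ is free of rank $2^{r-1}$ over $\Zz[C_2]$.
\item[(b)] The endomorphism $T_\mfp$ is $\Pi$-equivariantly homotopic to $1$ on $(\Mbar_0)_\Qz$, and to $t_\mfp$ on $(\Mbar_1)_\Qz$.
\item[(c)] We have $[1] = (1+\omega)x$, where $x$ belongs to a $\Zz[C_2]$-basis of $\pi_0\Mbar_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{rational}, there is a decomposition of $C_2 \times \Sigma$-modules
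\[
  H_\Qz = W \oplus V_0 \oplus V_+ \oplus V_-.
\]
Here $W$ is the sum of the $\ext^j_\Qz K$ with $j>0$ even, $V_+ = \Qz[1]$, and $V_0, V_- \subseteq \Qz^Y$ consist of the constant functions and of the functions vanishing at $0$, respectively. By our choice of the $\pi_\mfp$, the operators act on the last three summands by the following scalars:
\[
\begin{array}{c|ccc}
   & \omega & T_2 & T_\mfp \ (\mfp \neq 2R) \\ \hline
  V_0 & -1 & 1 & 1 \\
  V_+ & 1 & 2^n & N(\mfp) \\
  V_- & -1 & 0 & 1
\end{array}
\]
Thus $T_\mfp = 1$ on $V_0$, and $T_\mfp = t_\mfp$ on $V_1 = V_+ \oplus V_-$. Put $H' = H \cap (V_0 \oplus V_1)$ and $H^{(i)} = H \cap V_i$ for $i=0,1$.

\emph{Step 1: Reduction to $H^{(0)} \oplus H^{(1)}$.}
By admissibility and Nakayama's lemma, each $\ext^j R$ with $0<j<n$ is annihilated by an element of $\Zz[\Gamma]$ of augmentation $1$. As $n$ is odd, only such $j$ occur in $W$. So some element of augmentation $1$ annihilates $W$, and hence its submodule $H/H'$. Since $\Gamma$ is abelian, this element acts as the identity on homology. Therefore $H_*(\Gamma;H/H') = 0$.

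No prime $\ell$ divides all the numbers $N(\mfp)-1$, as one sees by taking $\mfp$ above $\ell$. Choose integers $c_\mfp$, almost all zero, with $\sum c_\mfp(1-N(\mfp)) = 1$, and put
\[
  z = T_2 \sum_\mfp c_\mfp (T_\mfp - N(\mfp)) \in \Zz[\Pi].
\]
Then $z = 1$ on $V_0$ and $z=0$ on $V_1$. So $H' = H^{(0)} \oplus H^{(1)}$, and
\[
  H_*(\Gamma;H) = H_*(\Gamma;H^{(0)}) \oplus H_*(\Gamma;H^{(1)}).
\]
As $H^{(0)}$ is the trivial $\Gamma$-module $\Zz$, the group $H_s(\Gamma;H^{(0)})$ is free abelian of rank $\binom rs$.

\emph{Step 2: $H_s(\Gamma;H^{(1)})$ is free of rank $\binom rs$ over $\Zz[C_2]$.}
Let $\Gamma_0 \cong \Zz^r$ be the kernel of $\Gamma \to (R/2R)^*$. By Lemmas~\ref{two} and \ref{rational}, the two eigenspaces of $\omega$ in $H^{(1)}[\frac12]$ are the $\Gamma$-modules $\Zz[\frac12]$ and $\Zz[\frac12][\Gamma/\Gamma_0]$. Their homology groups are $H_s(\Gamma;\Zz[\frac12])$ and $H_s(\Gamma_0;\Zz[\frac12])$, both free of rank $\binom rs$. This proves the claim after inverting $2$.

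Now localize at $2$. The action of $\Gamma$ on $H^{(1)}$ factors through the group $\Gamma/\Gamma_0$ of odd order. Averaging over this group splits $H^{(1)} \otimes \Zz_{(2)}$ into its invariants $P$ and a summand with vanishing homology. The $\Zz_{(2)}$-module $P$ is free of rank two, and it contains $e = \sum_{y \neq 0} e_y$. By \eqref{ey}, $(1+\omega)e = (2^n-1)[1]$. This is not divisible by $2$, since the trivial representation of $R \rtimes \mu$ sends $[1]$ to $1$. So $e$ and $\omega e$ are linearly independent in $P/2P$, and they form a basis of $P$. Thus $P \cong \Zz_{(2)}[C_2]$, which proves the claim at $2$.

In particular, $H_s(\Gamma;H^{(1)})$ is a $\Zz[C_2]$-lattice. By \cite{Rei}, every such lattice is a direct sum of copies of the trivial module, the sign module and $\Zz[C_2]$. Freeness at $2$ excludes the first two.

\emph{Step 3: Conclusion.}
The spectral sequence $H_s(\Gamma;\pi_tM) \Rightarrow \pi_{s+t}\Mbar$ has finitely many non-zero columns. It degenerates rationally because $M_\Qz \simeq \KU \otimes H_\Qz$. Its $E^2$-term is torsion-free by Steps 1 and 2. Hence it degenerates, and $\pi_*\Mbar$ is torsion-free. Moreover, we have $\Pi$-equivariantly
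\begin{equation}\label{MbarQ}
  \Mbar_\Qz \simeq (\KU \otimes V_0)_{h\Gamma} \oplus (\KU \otimes V_1)_{h\Gamma}.
\end{equation}
So $z$ acts as an idempotent on $\pi_*\Mbar$, and $\Mbar$ is the sum of $\Mbar_0 = \Mbar[z^{-1}]$ and $\Mbar_1 = \Mbar[(1-z)^{-1}]$. The module $\pi_i\Mbar_j$ has a finite filtration with quotients $H_s(\Gamma;H^{(j)})$, $s \equiv i \bmod 2$. This gives (a). The rationalizations of $\Mbar_0$ and $\Mbar_1$ are the two summands in \eqref{MbarQ}. The identities $T_\mfp = 1$ on $V_0$ and $T_\mfp = t_\mfp$ on $V_1$ are equalities between homomorphisms of ordinary $C_2 \times \Sigma$-modules, so (b) follows by functoriality.

Finally, $[1]$ lies in $\pi_0\Mbar_1$ and is fixed by $\omega$. After choosing a basis, we can write $[1] = (1+\omega)x$ for a vector $x$ with entries in $\Zz$. By Proposition~\ref{cube} and \eqref{CEL}, $\pi_0\Mbar \cong K_0(C^*(R \rtimes R^*))$, and the trivial representation sends $[1]$ to $1$. So the entries of $x$ have greatest common divisor $1$, which gives (c).
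\end{proof}

The next lemma upgrades this information to a coherent equivalence.

\begin{lemma}\label{rigid}
Let $k$ be $\KU$ or $\KU[C_2]$. Let $E$ and $E'$ be $k$-modules with $\Pi$-action whose homotopy is finitely generated and free over $\pi_*k$. Assume that for each $\mfp$ there is $s_\mfp \in \pi_0 k$ such that $T_\mfp$ is $\Pi$-equivariantly homotopic to $s_\mfp$ on both $E_\Qz$ and $E'_\Qz$. Then every $\pi_*k$-linear isomorphism $\pi_*E \to \pi_*E'$ is induced by a $\Pi$-equivariant equivalence.
\end{lemma}

\begin{proof}
Enumerate the primes as $\mfp_1, \mfp_2, \dotsc$. Let $\mathcal X_j$ be the spectrum of $k$-linear maps $E \to E'$ which are equivariant for $\Pi_{\{\mfp_1, \dotsc, \mfp_j\}}$. Then $\pi_*\mathcal X_0 = \mathrm{Hom}_{\pi_*k}(\pi_*E,\pi_*E')$, which is torsion-free. Since $B\mathbb N$ is the free $\infty$-category on one endomorphism, there are fibre sequences
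\[
  \mathcal X_{j+1} \longrightarrow \mathcal X_j \overset{\partial_j}{\longrightarrow} \mathcal X_j, \qquad
  \partial_j(\theta) = T_{\mfp_{j+1}} \theta - \theta\, T_{\mfp_{j+1}}.
\]
As $E$ is a finite free $k$-module, they show by induction that $(\mathcal X_j)_\Qz$ is the corresponding spectrum of equivariant maps $E_\Qz \to E'_\Qz$. By hypothesis, $\partial_j$ acts on its homotopy groups as $s_{\mfp_{j+1}} - s_{\mfp_{j+1}} = 0$. If $\pi_*\mathcal X_j$ is torsion-free, it follows that $\pi_*\partial_j = 0$. We then have exact sequences
\[
  0 \to \pi_{i+1}\mathcal X_j \to \pi_i\mathcal X_{j+1} \to \pi_i\mathcal X_j \to 0,
\]
and $\pi_*\mathcal X_{j+1}$ is again torsion-free. By induction, all the maps $\pi_0\mathcal X_{j+1} \to \pi_0\mathcal X_j$ are surjective. The spectrum of $\Pi$-equivariant maps is $\lim_j \mathcal X_j$. By the Milnor sequence, its $\pi_0$ surjects onto $\pi_0\mathcal X_0$. Any lift of an isomorphism is an equivalence.
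\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
One direction follows from Theorem~\ref{class}. Conversely, let $\zeta_K = \zeta_L$. Then $K$ and $L$ have the same signature \cite{Per}, hence the same unit rank $r$, and there is a norm-preserving bijection $\cP_K \to \cP_L$. Use it to identify the monoids $\Pi$ of the two fields. The elements $t_\mfp$ then agree.

By Proposition~\ref{split}, we can apply Lemma~\ref{rigid} to the summands $\Mbar_0$ of the two fields with $k = \KU$, and to the summands $\Mbar_1$ with $k = \KU[C_2]$. In the second case, we choose an isomorphism of homotopy groups which matches the basis elements $x$. We obtain a $\Pi$-equivariant equivalence between the $\KU$-modules $\Mbar$ of $K$ and $L$ which preserves $[1]$. By Proposition~\ref{cube}, it induces an equivalence of the functors $F \mapsto \bK(A_K/I_F)$ and $F \mapsto \bK(A_L/I_F)$ which preserves the class of the unit. Proposition~\ref{classification} gives $A_K \cong A_L$.
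\end{proof}

\section{Two fields of degree seven}\label{sec-ex}

Let $f$ and $g$ be as in Theorem~\ref{example}. Both are irreducible modulo $2$. So they define fields $K = \Qz(\alpha)$ and $L = \Qz(\beta)$ of degree $7$, with $f(\alpha) = g(\beta) = 0$, and $2$ is inert in both. The discriminant of $f$ is $1417^2 = (13 \cdot 109)^2$. These fields are known from the tables of septic fields with Galois group $\mathrm{GL}_3(\Fz_2)$ (compare \cite{KM}), but we verify the properties we need.

\begin{lemma}\label{equiv}
The fields $K$ and $L$ are arithmetically equivalent and not isomorphic.
\end{lemma}

\begin{proof}
Multiplying out and reducing modulo $g(\beta)$ shows that $f = f_3f_4$ in $L[t]$, where
\begin{align*}
  f_3 &= t^3 - (\beta^6 - 2\beta^5 + 2\beta^3 - 1)t^2 + (\beta^2 - \beta - 1)t \\
      &\qquad + \beta^6 - \beta^5 - 2\beta^4 + 2\beta^3 + 2\beta^2 - \beta - 2, \\
  f_4 &= t^4 + (\beta^6 - 2\beta^5 + 2\beta^3 - 2)t^3 - (\beta^6 - 3\beta^5 + \beta^4 + 4\beta^3 - 3\beta^2 - \beta + 1)t^2 \\
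      &\qquad - (\beta^4 - 3\beta^3 + 2\beta^2 + 2\beta - 2)t + \beta - 1.
\end{align*}
The Galois group of $fg$ has permutation representations $\Qz \oplus V_f$ and $\Qz \oplus V_g$ on the roots of $f$ and of $g$. A transitive group of degree $7$ contains a $7$-cycle, so $V_f$ and $V_g$ are irreducible over $\Qz$. Since $f$ is reducible over $L$, there are at least two orbits on pairs consisting of a root of $f$ and a root of $g$. Hence there is a non-zero intertwiner $V_f \to V_g$. So $V_f \cong V_g$, and $\zeta_K = \zeta_L$.

The signs of $f$ at $-1, 0, \frac32, 2$ alternate, so $f$ has at least three real roots. The squares of the seven roots have sum $7$ and product $1$, and they are not all equal to $1$. By the inequality of arithmetic and geometric means, not all roots are real.

Suppose that $K \cong L$. Then $f$ has a cubic factor over $K$, so its Galois group is not doubly transitive. By Burnside's theorem on transitive groups of prime degree, it is a group of affine maps of $\Fz_7$. A non-trivial element then fixes at most one root. Complex conjugation contradicts this.
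\end{proof}

\begin{lemma}\label{hone}
Both fields have class number one.
\end{lemma}

\begin{proof}
By Lemma~\ref{equiv} and \cite{Per}, $K$ and $L$ have the same discriminant and signature. There are at most two complex places, so their common Minkowski bound is at most
\[
  \frac{7!}{7^7} \Big(\frac4\pi\Big)^2 \frac{1417}{[R:\Zz[\alpha]]} < \frac{15}{[R:\Zz[\alpha]]}.
\]
The index divides $1417$. If it is not $1$, the bound is less than $2$ and we are done. So assume $R = \Zz[\alpha]$. The polynomial $f$ is irreducible modulo $2$, has no factor of degree at most two modulo $3$, has no root modulo $5$, and has exactly one root modulo each of $7$, $11$, $13$ (namely $4$, $2$, $7$). So $K$ has exactly three prime ideals of norm less than $15$, and their norms are $7$, $11$, $13$. The same holds for $L$, as $\zeta_K = \zeta_L$. The following absolute norms show that all these ideals are principal:
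\[
\begin{array}{ccc|ccc}
  \alpha^2-2 & \alpha-2 & 2\alpha-1 & \beta^2-2 & \beta^2+\beta-1 & \beta^3-\beta^2-1 \\ \hline
  7 & 11 & 7 \cdot 13 & 7 & 11 & 13
\end{array}
\]
\end{proof}

\begin{lemma}\label{adm}
Both fields are admissible.
\end{lemma}

\begin{proof}
Let $(\phi,\theta)$ be $(f,\alpha)$ or $(g,\beta)$, and let $R$ and $\Gamma$ refer to $\Qz(\theta)$. At $c = -1,0,1$, the values of $f$ are $-1,1,1$ and those of $g$ are $1,1,-1$. Since $c-\theta$ has norm $\phi(c)$, the three elements $\phi(c)(c-\theta)$ belong to $\Gamma$.

Suppose that $(\ext^j R)_\Gamma \neq 0$ for some $0<j<7$. Then the trivial character occurs in $\ext^j R \otimes \overline{\Fz}_\ell$ for some prime $\ell$. Fix a place of $\overline{\Qz}$ above $\ell$. The composition factors of the $\Gamma$-module $R \otimes \overline{\Fz}_\ell$ are the reductions $\bar\sigma$ of the seven embeddings $\sigma: \Qz(\theta) \to \overline{\Qz}$. So there is a set $J$ of $j$ embeddings with
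\begin{equation}\label{J}
  \prod_{\sigma \in J} \bar\sigma(u) = 1 \qquad \text{for all } u \in \Gamma.
\end{equation}
The complement of $J$ has the same property, so we may assume $j \leq 3$.

Let $\ell = 2$. The $\bar\sigma$ are the Frobenius twists of one embedding of $R/2R = \Fz_{128}$. Thus \eqref{J} says that $u^d \equiv 1 \bmod 2R$ for some $0<d<127$ and all $u \in \Gamma$. This fails for $u = -\theta$, which has order $127$ modulo $2R$ because $127$ is prime.

Let $\ell$ be odd. The polynomial $q = \prod_{\sigma \in J} (t - \bar\sigma(\theta))$ is monic of degree $j$ and divides $\phi$ in $\overline{\Fz}_\ell[t]$. By \eqref{J}, $q(c) = \phi(c)^j$ at the three distinct points $c = -1,0,1$. If $j=1$, then $q$ takes some value twice. If $j=2$, then $q-1$ has three roots. Both are impossible. If $j=3$, the three values determine $q$, and division gives
\[
\begin{array}{c|c|c}
  \phi & q & \phi \bmod q \\ \hline
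  f & t^3 - t^2 + 1 & 3t^2 + 2t \\
  g & t^3 - t^2 - 2t + 1 & t^2 + 2t - 1
\end{array}
\]
Neither remainder vanishes modulo any prime, which is a contradiction. Together with Lemma~\ref{hone}, this proves admissibility.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
Combine Lemmas~\ref{equiv} and \ref{adm} with Theorem~\ref{converse}.
\end{proof}

\appendix

\section{K-theory spectra and classification}

The facts in this appendix are known in substance. We include proofs because we need them in a natural form. The first is a version of the Baum--Connes isomorphism.

\begin{lemma}\label{assembly}
Let $N$ be a countable torsion-free abelian group, and let $\Sigma$ be a monoid acting on $N$ by automorphisms. For separable C*-algebras $D$ on which $N \rtimes \Sigma$ acts by endomorphisms, there is a natural $\Sigma$-equivariant equivalence $\bK(D)_{hN} \simeq \bK(D \rtimes N)$.
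\end{lemma}

\begin{proof}
Let $x \in N$ act on $M_2(D \rtimes N)$ by $\mathrm{Ad}(u_x \oplus 1)$, and let $\Sigma$ act entrywise. The embeddings
\[
  D \longrightarrow M_2(D \rtimes N) \longleftarrow D \rtimes N
\]
into the upper and the lower corner are $N \rtimes \Sigma$-equivariant, where $N$ acts trivially on the last algebra. The second embedding becomes an equivalence under $\bK$. By adjunction, we get a natural $\Sigma$-equivariant map $\bK(D)_{hN} \to \bK(D \rtimes N)$.

To see that it is an equivalence, we may forget $\Sigma$. The homotopy groups of both sides are homological functors on $KK^N$ which preserve countable direct sums. For $D = c_0(N) \otimes D_0$, the map is induced by the embedding of $D_0$ as a full corner of $D \rtimes N$. By \cite{HK,MN}, these algebras generate $KK^N$ as a localizing subcategory.
\end{proof}

\begin{lemma}\label{discrete}
For countable sets $Z$, there is an equivalence $\bK(c_0(Z))_\Qz \simeq \KU \otimes C_c(Z,\Qz)$ which is natural with respect to finite-to-one maps.
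\end{lemma}

\begin{proof}
On finite sets, both sides are contravariant functors which turn disjoint unions into products. Such a functor is the right Kan extension of its value at a point, which is $\KU_\Qz$ in both cases. Taking the colimit over finite quotients gives a natural equivalence $\bK(C(Z))_\Qz \simeq \KU \otimes C(Z,\Qz)$ for metrizable profinite spaces $Z$, with $\Qz$ discrete. Apply this to one-point compactifications, and take the fibre of evaluation at infinity.
\end{proof}

The link between ideal-related E-theory and diagrams of $\KU$-modules used below goes back to Bentmann \cite{Ben} for finite spaces; see \cite{Bu2} for a general theory.

\begin{proposition}\label{classification}
Let $K$ and $L$ be number fields, and identify $\cP_K$ and $\cP_L$ with one set $\cP$. Assume that the functors $F \mapsto \bK(A_K/I_F)$ and $F \mapsto \bK(A_L/I_F)$, from the poset of finite subsets of $\cP$ to $\Mod_\KU$, are equivalent, and that the equivalence preserves the class of the unit at $F = \emptyset$. Then $A_K \cong A_L$.
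\end{proposition}

\begin{proof}
Both algebras have primitive ideal space $X = 2^\cP$. Let $A$ be one of them. By excision and distributivity of the ideal lattice, $\bK(A(U_F)) = \bK(\bigcap_{\mfp \in F} I_\mfp)$ is the total fibre of the cube $(\bK(A/I_{F'}))_{F' \subseteq F}$, naturally in $F$. So we obtain an equivalence $\Theta$ between the diagrams $F \mapsto \bK(A_K(U_F))$ and $F \mapsto \bK(A_L(U_F))$.

Exhaust $\cP$ by an increasing sequence of finite sets $\cP_j$, and let $X_j = 2^{\cP_j}$ be the corresponding quotients of $X$. The smallest open neighbourhood of $x = \cP_j \setminus F$ in $X_j$ is $U_F$. For a separable C*-algebra $A$ over $X_j$, let $\bK_j(A)$ be the diagram $(\bK(A(U_F)))_{F \subseteq \cP_j}$. This functor is homotopy invariant, stable and exact, and it preserves countable direct sums. By the universal property of $E(X_j)$ \cite[\S~2]{DM}, it gives natural maps
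\begin{equation}\label{ff}
  E_*(X_j;A,A') \to \pi_* \mathrm{map}(\bK_j(A),\bK_j(A')).
\end{equation}
Let $i_x\Cz$ be the algebra $\Cz$ placed at $x = \cP_j \setminus F$. Then $\bK_j(i_x\Cz)$ is the free diagram on $\KU$ at $F$. So for $A = i_x\Cz$, both sides of \eqref{ff} are $K_*(A'(U_F))$, and the map is the identity; see \cite[(4.3)]{DM}. Hence \eqref{ff} is bijective for all $A$ in the localizing subcategory generated by the $i_x\Cz$. By \cite[\S~4]{DM}, this subcategory contains every $A$ for which all $A(U)$ lie in the bootstrap class. In particular, it contains $A_K$ and $A_L$.

Therefore $\Theta$ determines unique elements $\theta_j \in E_0(X_j;A_K,A_L)$. They are invertible, and they are compatible by uniqueness. By \cite[\S~3]{DM}, the map $E_0(X;A_K,A_L) \to \varprojlim_j E_0(X_j;A_K,A_L)$ is surjective, and an element of $E_0(X;A_K,A_L)$ is invertible if its images in $E_0(A_K(U),A_L(U))$ are invertible for all open $U$. Let $\theta$ be a lift of $(\theta_j)$. It induces isomorphisms $K_*(A_K(U)) \cong K_*(A_L(U))$ whenever $U$ comes from some $X_j$, hence for all open $U$ by continuity. All these ideals lie in the bootstrap class, so $\theta$ is invertible. By construction, it preserves the class of the unit.

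For separable nuclear C*-algebras with primitive ideal space $X$, the theories $E(X)$ and $KK(X)$ agree \cite{Ga1}. Kirchberg's theorem, in the form \cite[Theorem~G]{Ga2}, says that if two such algebras are unital and $\mathcal O_\infty$-stable, then every $KK(X)$-equivalence between them which preserves the class of the unit is induced by an isomorphism. By \S~\ref{pre-ideals}, this applies to $\theta$.
\end{proof}

\end{document}
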